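\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Rm}{\mathbb R^m}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\divm}{\operatorname{div}_\mu}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[$W^{1,1}$ minimizers on convex domains]{A short proof of the existence of $W^{1,1}$ minimizers for functionals of linear growth on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
{\L}asica and Rybka proved that, on a bounded convex domain, a convex functional of linear growth with an $L^2$ fidelity term has a minimizer in $W^{1,1}$ whenever the datum lies in $W^{1,1}$. They also bounded the gradient of the minimizer in terms of the gradient of the datum. We give a short, self-contained proof of this theorem in its full generality. We replace the domain by a log-concave weight on the whole space, so that no boundary regularity, boundary integrals or recovery sequences are needed.
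\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi\colon\Rm\to[0,+\infty[$ be convex and of \emph{linear growth}, which means that
\begin{equation}\label{linear}
C_1|\xi|\le\Phi(\xi)\le C_2(1+|\xi|)\quad\text{for }\xi\in\Rm
\end{equation}
with some $C_1,C_2>0$. Fix a bounded domain $\Omega\subset\Rm$ and $\lambda>0$. To a datum $f\in L^2(\Omega)$ we associate the functional
\[
E_f(w)=\lambda\int_\Omega\Phi(\nabla w)+\frac12\int_\Omega|w-f|^2,\qquad w\in\W:=L^2(\Omega)\cap W^{1,1}(\Omega).
\]
Being strictly convex, $E_f$ has at most one minimizer. It may have none, because the gradients along a minimizing sequence can concentrate. In general only the relaxation of $E_f$ to $BV(\Omega)$ attains its infimum.

It is natural to ask whether regularity of $f$ prevents this. For $m=1$, Nakayasu and Rybka \cite{NR} showed that $f\in W^{1,1}$ is enough. On convex domains in any dimension, Mercier \cite{Mercier} proved that moduli of continuity pass from the datum to the minimizer when $\Phi$ is a function of a norm. Porretta \cite{Porretta} obtained $W^{1,p}$ bounds, $p\ge2$, for $\Phi=|\cdot|$. The general result is due to {\L}asica and Rybka \cite[Theorem 1]{LR}.

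\begin{thm}\label{main}
Let $\Omega$ be convex and $f\in\W$. Then $E_f$ has a minimizer $u\in\W$, and
\begin{equation}\label{est}
\int_\Omega\Psi(\Phi(\nabla u))\le\int_\Omega\Psi(\Phi(\nabla f))
\end{equation}
for every even, convex function $\Psi\colon\R\to[0,+\infty[$.
\end{thm}

The right-hand side of \eqref{est} is allowed to be infinite. Taking $\Psi=|\cdot|^p$, and then letting $p\to\infty$, one sees that $f\in W^{1,p}(\Omega)$ implies $u\in W^{1,p}(\Omega)$ for every $p\in[1,+\infty]$.

Our purpose is to prove Theorem \ref{main} more simply. In \cite{LR}, a regularized Neumann problem is solved on smooth convex domains approximating $\Omega$. This requires $W^{2,2}$ regularity up to a curved boundary, and the identification of an $H^{-1/2}$ boundary pairing with an integral of the second fundamental form. The limit is then taken by $\Gamma$-convergence, with recovery sequences adapted to $\Psi$. Two changes remove all of these steps.

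First, we work on $\Rm$ with a measure $e^{-V}\dd x$, where $V$ is convex, vanishes on $\Omega$ and grows steeply outside. Translates of the minimizer are then admissible competitors, which gives second derivatives in a few lines. Convexity of $\Omega$ acts through the pointwise inequality $\nabla^2V\ge0$. Second, we estimate only the truncations $(\Phi-l)_+$, $l\ge0$. These are Lipschitz, so any smooth approximation of $f$ will do. They yield compactness directly, and \eqref{est} is a superposition of the resulting inequalities.

From \cite{LR} we keep the regularization of $\Phi$, the test field and trace inequality in Lemma \ref{key}, and the appeal to weak compactness in $L^1$. The truncations also appear there, in the treatment of $BV$ data. Approximating a Neumann problem on a convex set by weighted problems on the whole space is an idea from the linear theory, see Da Prato and Lunardi \cite{DPL}. Lemma \ref{bochner} is the integrated Bochner formula of Bakry--\'Emery theory \cite{BE}; see \cite{OS} for nonlinear gradient estimates of this type. Proposition \ref{approx} uses Nirenberg's translation method in variational form, as in \cite{Savare} and \cite[Proposition 4.2]{LS}. What we contribute is the combination of these tools. Apart from basic facts on Sobolev spaces and convexity, the proof relies only on the Dunford--Pettis theorem.

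Below, $\Omega$ is convex and $\varphi_\eps=\eps^{-m}\varphi(\cdot/\eps)$, where $\varphi\ge0$ is smooth, even, supported in the unit ball and has integral $1$. We write $\nabla$ for derivatives in $x$ and $D$ for derivatives in $\xi$. Repeated indices are summed.

\section{Convex Lipschitz functions}

Suppose that $G\colon\Rm\to\R$ is convex and $L$-Lipschitz. Then $\varphi_\eps*G$ is smooth and convex. Its first and second derivatives, $\varphi_\eps*DG$ and $D\varphi_\eps*DG$, are bounded. Moreover $G\le\varphi_\eps*G\le G+L\eps$, the first inequality being Jensen's. We apply these facts to two functions.

The first is $\Phi$. It is $C_2$-Lipschitz, because convexity and \eqref{linear} give $\Phi(\xi+\eta)-\Phi(\xi)\le\lim_{t\to\infty}(\Phi(\xi+t\eta)-\Phi(\xi))/t\le C_2|\eta|$. For $0<\eps\le1$ we set $\Phi_\eps=\varphi_\eps*\Phi+\frac\eps2|\cdot|^2$, so that
\begin{equation}\label{Phieps}
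0\le\Phi_\eps(\xi)-\Phi(\xi)\le C_2\eps+\tfrac\eps2|\xi|^2,\qquad \eps I\le D^2\Phi_\eps\le C(\eps)I.
\end{equation}

The second is $(d/\eps-1)_+$, where $d=\dist(\cdot,\Omega)$. It is convex because $\Omega$ is. We set
\[
V_\eps=\varphi_\eps*(d/\eps-1)_+,\qquad \rho_\eps=e^{-V_\eps},\qquad \mathrm d\mu_\eps=\rho_\eps\dd x.
\]
Then $V_\eps$ is smooth and convex, $\nabla V_\eps$ and $\nabla^2V_\eps$ are bounded, $V_\eps=0$ on $\Omega$, and $\rho_\eps\le e^{1-d/\eps}$. Hence $\mu_\eps$ is a finite measure. Since $|\partial\Omega|=0$, dominated convergence gives
\begin{equation}\label{weight}
\mu_\eps=\text{Lebesgue measure on }\Omega,\qquad \mu_\eps(\Rm\setminus\Omega)\to0\quad\text{as }\eps\to0^+.
\end{equation}

\section{The approximate problem}

In this section and the next, $\eps$ and $g\in C_c^\infty(\Rm)$ are fixed, and we write $V,\rho,\mu$ without the index. Let $H^1_\mu$ be the Hilbert space of scalar or vector functions $w\in W^{1,2}_{loc}(\Rm)$ with $w,\nabla w\in L^2(\mu)$. Cutting off and mollifying shows that $C_c^\infty(\Rm)$ is dense in it. For a vector field $z$ put
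\[
\divm z=\rho^{-1}\operatorname{div}(\rho z)=\operatorname{div}z-\nabla V\cdot z.
\]
As $\nabla V$ is bounded, $\divm$ is continuous from $H^1_\mu$ to $L^2(\mu)$. Therefore, by density,
\begin{equation}\label{parts}
\int z\cdot\nabla w\dd\mu=-\int w\divm z\dd\mu\quad\text{for }z,w\in H^1_\mu.
\end{equation}
Integrals with no indicated domain are over $\Rm$. We approximate $E_f$ by functionals of the form
\[
E^\eps_g(w)=\int\Big(\lambda\Phi_\eps(\nabla w)+\tfrac12|w-g|^2\Big)\dd\mu,\qquad w\in H^1_\mu.
\]

\begin{prop}\label{approx}
The functional $E^\eps_g$ has a minimizer $u\in H^1_\mu$. The fields $\nabla u$ and $z=D\Phi_\eps(\nabla u)$ belong to $H^1_\mu$, and
\begin{equation}\label{EL}
u-g=\lambda\divm z.
\end{equation}
\end{prop}

\begin{proof}
A minimizer $u$ exists since $E^\eps_g$ is convex, continuous and coercive on $H^1_\mu$. From $E^\eps_g(u)\le E^\eps_g(\frac{u+w}2)$ and $D^2\Phi_\eps\ge\eps I$ we get
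\begin{equation}\label{strong}
\frac{\lambda\eps}4\int|\nabla w-\nabla u|^2\dd\mu\le E^\eps_g(w)-E^\eps_g(u)\quad\text{for }w\in H^1_\mu.
\end{equation}
Let $h\in\Rm$, $|h|<1$. Because $\nabla V$ and $\nabla^2V$ are bounded, the values of $\rho$, $|\nabla\rho|$ and $|\nabla^2\rho|$ at $x-h$ are at most $C\rho(x)$. In particular $u(\cdot+h)\in H^1_\mu$, and a change of variables gives
\[
j(h):=E^\eps_g(u(\cdot+h))=\int\Big(\lambda\Phi_\eps(\nabla u(x))+\tfrac12|u(x)-g(x-h)|^2\Big)\rho(x-h)\dd x.
\]
The integrand and its first two derivatives in $h$ are dominated by the integrable function $C(1+u^2+|\nabla u|^2)\rho$. Thus $j$ is $C^2$ with bounded Hessian. It is minimal at $0$, so $j(h)-j(0)\le C|h|^2$. By \eqref{strong} with $w=u(\cdot+h)$, the difference quotients of $\nabla u$ are bounded in $L^2(\mu)$, and hence $\nabla u\in H^1_\mu$.

Since $D\Phi_\eps$ is smooth and Lipschitz, also $z\in H^1_\mu$. Finally, the first variation $\int(\lambda z\cdot\nabla w+(u-g)w)\dd\mu$ vanishes for all $w\in C_c^\infty(\Rm)$, which is \eqref{EL}.
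\end{proof}

\section{An estimate for truncations}

We start with an identity in which the Hessian of $V$ plays the role of boundary curvature.

\begin{lemma}\label{bochner}
For vector fields $z,y\in H^1_\mu$ we have
\[
\int\divm z\,\divm y\dd\mu=\int\big(\partial_jz_i\,\partial_iy_j+y\cdot\nabla^2V\,z\big)\dd\mu.
\]
\end{lemma}

\begin{proof}
Both sides are continuous bilinear forms on $H^1_\mu$, so we may assume that $z,y\in C_c^\infty$. By \eqref{parts}, the left-hand side equals $-\int y_j\,\partial_j\divm z\dd\mu$. Substitute
$\partial_j\divm z=\divm(\partial_jz)-(\nabla^2V\,z)_j$
and apply \eqref{parts} to the first of the two resulting terms.
\end{proof}

\begin{lemma}\label{key}
The minimizer $u$ of $E^\eps_g$ satisfies, for every $l\ge0$,
\[
\int(\Phi_\eps(\nabla u)-l)_+\dd\mu\le\int(\Phi_\eps(\nabla g)-l)_+\dd\mu.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be a mollification of $t\mapsto(t-l)_+$. Then $0\le\psi'\le1$, and $\psi''\ge0$ has compact support. The function $H=\psi\circ\Phi_\eps$ has Hessian
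\[
D^2H=\psi''(\Phi_\eps)\,D\Phi_\eps\otimes D\Phi_\eps+\psi'(\Phi_\eps)\,D^2\Phi_\eps\ge0,
\]
which is bounded because $\Phi_\eps$ has bounded sublevel sets. Consequently, with $z=D\Phi_\eps(\nabla u)$,
\[
y:=DH(\nabla u)=\psi'(\Phi_\eps(\nabla u))\,z\in H^1_\mu.
\]
Using in turn the convexity of $H$, then \eqref{parts} and \eqref{EL}, and then Lemma \ref{bochner}, we obtain
\begin{align*}
\int\big(H(\nabla u)-H(\nabla g)\big)\dd\mu&\le\int y\cdot\nabla(u-g)\dd\mu=-\lambda\int\divm z\,\divm y\dd\mu\\
&=-\lambda\int\big(\partial_jz_i\,\partial_iy_j+y\cdot\nabla^2V\,z\big)\dd\mu.
\end{align*}
Both terms in the last integrand are non-negative. For the second, $V$ is convex and $y$ is a non-negative multiple of $z$. For the first, let $A=D^2\Phi_\eps(\nabla u)$, $B=D^2H(\nabla u)$ and $S=\nabla^2u$. These matrices are symmetric and $A,B\ge0$, so the chain rule gives
\[
\partial_jz_i\,\partial_iy_j=\tr(ASBS)=|B^{1/2}SA^{1/2}|^2\ge0,
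\]
where $|\cdot|$ is the Frobenius norm. Hence $\int H(\nabla u)\dd\mu\le\int H(\nabla g)\dd\mu$. As the mollification parameter tends to zero, $\psi$ converges to $(\cdot-l)_+$ uniformly. Since $\mu$ is finite, the assertion follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

Restrictions of functions in $C_c^\infty(\Rm)$ are dense in $\W$: dilate about a point of $\Omega$, then cut off and mollify. For $w\in C_c^\infty(\Rm)$, the approximation error
\[
R_\eps(w)=\int_\Omega\big(\Phi_\eps(\nabla w)-\Phi(\nabla w)\big)+\int_{\Rm\setminus\Omega}\big(\Phi_\eps(\nabla w)+w^2\big)\dd\mu_\eps
\]
tends to $0$ as $\eps\to0^+$, by \eqref{Phieps} and \eqref{weight}. Choose $g_n\in C_c^\infty(\Rm)$ with $g_n\to f$ in $\W$, and then $\eps_n\to0^+$ with $R_{\eps_n}(g_n)\le1/n$. Let $u_n$ be the minimizer of $E^{\eps_n}_{g_n}$.

Recall that $\Phi\le\Phi_{\eps_n}$ and that $\rho_{\eps_n}=1$ on $\Omega$. Therefore, for every $w\in C_c^\infty(\Rm)$,
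\begin{equation}\label{energy}
E_{g_n}(u_n)\le E^{\eps_n}_{g_n}(u_n)\le E^{\eps_n}_{g_n}(w)\le E_{g_n}(w)+(\lambda+1)R_{\eps_n}(w)+\tfrac1n\longrightarrow E_f(w).
\end{equation}
For the same reasons, Lemma \ref{key} gives for every $l\ge0$
\begin{equation}\label{tails}
\int_\Omega(\Phi(\nabla u_n)-l)_+\le\int_\Omega(\Phi(\nabla g_n)-l)_++\tfrac1n\le\int_\Omega(\Phi(\nabla f)-l)_++\delta_n,
\end{equation}
where $\delta_n=C_2\|\nabla g_n-\nabla f\|_{L^1(\Omega)}+\frac1n\to0$.

By \eqref{energy} with $w=0$, the sequence $(u_n)$ is bounded in $\W$. By \eqref{linear} and \eqref{tails}, every measurable set $U\subset\Omega$ satisfies
\[
C_1\int_U|\nabla u_n|\le l\,|U|+\int_\Omega(\Phi(\nabla f)-l)_++\delta_n.
\]
The last two terms are arbitrarily small once $l$ and $n$ are large, and finitely many indices $n$ do not affect uniform integrability. Hence $(\nabla u_n)$ is uniformly integrable on $\Omega$. By the Dunford--Pettis theorem \cite[Theorem 1.38]{AFP}, a bounded, uniformly integrable sequence in $L^1(\Omega)$ has a weakly convergent subsequence. So there is $u\in\W$ such that, along a subsequence,
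\[
u_n\rightharpoonup u\ \text{ in }L^2(\Omega),\qquad\nabla u_n\rightharpoonup\nabla u\ \text{ in }L^1(\Omega,\Rm).
\]

Continuous convex functionals are weakly lower semicontinuous, so we may pass to the limit in \eqref{energy} and \eqref{tails}. From \eqref{energy} we get $E_f(u)\le E_f(w)$ for all $w\in C_c^\infty(\Rm)$. By density and the continuity of $E_f$, the same holds for all $w\in\W$. Thus $u$ minimizes $E_f$. From \eqref{tails} we get
\begin{equation}\label{final}
\int_\Omega(\Phi(\nabla u)-l)_+\le\int_\Omega(\Phi(\nabla f)-l)_+\quad\text{for all }l\ge0.
\end{equation}

Finally, let $\Psi\colon\R\to[0,+\infty[$ be even and convex. Its right derivative $\Psi'_+$ is non-negative, non-decreasing and right-continuous on $[0,+\infty[$. Hence $\Psi'_+(s)=\nu([0,s])$ for a non-negative Radon measure $\nu$ on $[0,+\infty[$, and
\[
\Psi(t)=\Psi(0)+\int_{[0,+\infty[}(t-l)_+\dd\nu(l)\quad\text{for }t\ge0.
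\]
Integrating \eqref{final} with respect to $\nu$ and using Tonelli's theorem gives \eqref{est}. \qed

\begin{remark}
The bound for $BV$ data in \cite[Theorem 2]{LR} follows from Theorem \ref{main} and the classical relaxation formula \cite{GS,DT}. For a convex $\Theta$ of linear growth, this formula says that the lower semicontinuous envelope in $L^2(\Omega)$ of $\W\ni w\mapsto\int_\Omega\Theta(\nabla w)$ equals
\[
\overline F_\Theta(w)=\int_\Omega\Theta(\nabla^{ac}w)+\int_\Omega\Theta^\infty\Big(\tfrac{\nabla^sw}{|\nabla^sw|}\Big)\dd|\nabla^sw|,\qquad\Theta^\infty(\xi)=\lim_{t\to\infty}\tfrac{\Theta(t\xi)}t,
\]
on $BV(\Omega)\cap L^2(\Omega)$, and $+\infty$ elsewhere. Let $f\in BV(\Omega)\cap L^2(\Omega)$ and let $u$ minimize $\lambda\overline F_\Phi+\frac12\|\cdot-f\|_{L^2}^2$. Put $\Theta=\max(\Phi,l)$ and take $f_n\in\W$ with $f_n\to f$ in $L^2(\Omega)$ and $\overline F_\Theta(f_n)\to\overline F_\Theta(f)$. The minimizers of $E_{f_n}$ also minimize the relaxed functionals. They converge to $u$ in $L^2(\Omega)$, since proximal maps are non-expansive. So \eqref{est} gives $\overline F_\Theta(u)\le\overline F_\Theta(f)$. We have $\Theta^\infty=\Phi^\infty$, so subtracting $l|\Omega|$ and letting $l\to\infty$ yields
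\[
\int_\Omega\Phi^\infty\Big(\tfrac{\nabla^su}{|\nabla^su|}\Big)\dd|\nabla^su|\le\int_\Omega\Phi^\infty\Big(\tfrac{\nabla^sf}{|\nabla^sf|}\Big)\dd|\nabla^sf|.
\]
\end{remark}

\end{document}
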